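\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vol}{\operatorname{vol}}
\DeclareMathOperator*{\Res}{Res}

\title[Hermite Gabor frames of density $n+1$]{A short proof of the frame property of Hermite functions at density $n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faulhuber, Shafkulovska, and Zlotnikov showed that the $n$-th Hermite function generates a Gabor frame over the square lattice of density $n+1$ exactly when $n\geq 4$. We derive both implications from one residue formula, without Laguerre polynomials or numerical computations. For $n \geq 4$, the entire function $\sigma(z)^{n+1}/z^5$ is the Bargmann transform of a multiple of a dual window, where $\sigma$ is the Weierstrass sigma function of the adjoint lattice. For $n \leq 3$, the residue theorem shows that there is no dual window. The same argument settles every lattice of density $n+1$.
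\end{abstract}

\maketitle

\section{Introduction and notation}

\subsection{Introduction}
We ask when the time-frequency shifts of the Hermite function
\[
    h_n(t) = c_n (-1)^n e^{\pi t^2} \frac{d^n}{dt^n} e^{-2\pi t^2},
    \qquad c_n>0, \quad \|h_n\|_{L^2(\R)}=1, \quad n \in \N_0,
\]
along a lattice $\Lambda \subset \R^2$ form a frame. The basic sufficient condition comes from \cite{GroLyu07}, \cite{GroLyu09}.

\begin{theorem*}[Gr\"ochenig, Lyubarskii]
    Every lattice $\Lambda$ of density greater than $n+1$ yields a frame $\cG(h_n,\Lambda)$ for $L^2(\R)$.
\end{theorem*}

These lattices make up the so-called safety region, and the square lattice of density $n+1$ lies on its boundary. It fails to give a frame for $n=0$ by \cite{Lyu92}, \cite{Sei92}, for $n=1$ by \cite{LyuNes13}, and for $n=2,3$ by \cite{Lem17}. Faulhuber, Shafkulovska, and Zlotnikov \cite[Thm.~1.1]{FSZ24} discovered that these are the only failures. Our purpose is to give a short proof of their theorem, including the four negative cases.

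\begin{theorem}[{\bf Main result}]\label{thm:main}
    Let $n \in \N_0$. The system $\cG_n = \cG(h_n, (n+1)^{-1/2}\,\Z^2)$ is a frame for $L^2(\R)$ if and only if $n \geq 4$.
\end{theorem}

The proof in \cite{FSZ24} compares the frame operator with the identity by means of the Janssen test. It requires Krasikov's bounds on Laguerre polynomials for $n \geq 33$, a computer evaluation of a lattice sum for each $4 \leq n \leq 32$, and tail estimates in both ranges. The later paper \cite{FSZ26} reaches far beyond the safety region, but only for large $n$. The criteria of Liehr, Shafkulovska, and Taylor \cite[Cor.~5.1]{LST26} and of Lemvig \cite[Thm.~2]{Lem26} apply to any polynomial of degree $n$ times the Gaussian, but among integer densities they start at $n+2$. By a result of Ulanovskii and Zlotnikov \cite{UlaZlo26}, no criterion that depends on the degree alone can reach $n+1$.

We return instead to the method of Gr\"ochenig and Lyubarskii. The use of the Wexler--Raz relations in the Fock space is theirs, and so are the functions $\sigma(z)^{n+1}/z^k$, $1 \leq k \leq n+1$, from which they build dual windows \cite[Sec.~4.1]{GroLyu09}. At density $n+1$, the natural choice $k=1$ no longer belongs to the Fock space. The observation added here is that $k=5$ still decays fast enough, and that it is biorthogonal as well, thanks to the $z^4$-term of $\sigma(z)/z$. This function is entire precisely when $n \geq 4$, which explains the threshold in Theorem~\ref{thm:main}.

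Sec.~\ref{sec:pre} collects the textbook facts that we need and derives the residue formula. Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:proof}. As a by-product, Sec.~\ref{sec:boundary} describes the whole boundary of the safety region. In particular, the entire hyperbola $ab=1/(n+1)$ lies in the frame set of $h_n$ for $n \geq 4$.

\subsection{Notation}
Our conventions are those of \cite{Gro01}. We identify $(x,\omega) \in \R^2$ with the complex number $w = x - i\omega$, write $dA$ for the area measure, and denote time-frequency shifts by
\[
    \pi(w) g(t) = e^{2\pi i \omega t} g(t-x).
\]
The Gabor system $\cG(g,\Lambda) = \{\pi(\lambda) g \mid \lambda \in \Lambda\}$ is a frame if, for some $0<A \leq B<\infty$,
\[
    A \|f\|_{L^2(\R)}^2 \leq \sum_{\lambda \in \Lambda} |\langle f, \pi(\lambda) g\rangle|^2 \leq B \|f\|_{L^2(\R)}^2, \qquad f \in L^2(\R).
\]
A lattice $\Lambda$ of co-volume $\vol(\Lambda)$ has density $\vol(\Lambda)^{-1}$, and its adjoint lattice is $\Lambda^\circ = \vol(\Lambda)^{-1} \Lambda$. Throughout, we set $N = n+1$. The adjoint of the lattice in Theorem~\ref{thm:main} is then
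\[
    \Gamma_N = \sqrt{N}\,(\Z + i\Z).
\]

\section{Preliminaries}\label{sec:pre}

\subsection{Results from Gabor analysis}
The Bargmann transform
\[
    \cB f(z) = 2^{1/4} \int_\R f(t)\, e^{2\pi t z - \pi t^2 - \pi z^2/2} \, dt
\]
maps $L^2(\R)$ unitarily onto the Fock space of entire functions $F$ with $\int_\CC |F(z)|^2 e^{-\pi |z|^2} dA < \infty$. It sends the orthonormal basis $(h_k)$ to the monomials $\sqrt{\pi^k/k!}\, z^k$, see \cite[Sec.~3.4]{Gro01}. Consequently,
\begin{equation}\label{eq:coefficient}
    \langle f, h_n \rangle = \sqrt{n!/\pi^n}\; \Res_{z=0} \frac{\cB f(z)}{z^{N}}.
\end{equation}
A change of variables in the defining integral gives, for $w = x-i\omega$,
\begin{equation}\label{eq:shift}
    \cB\big(\pi(w)^* f\big)(z) = e^{-\pi i x \omega}\, e^{-\pi \overline{w} z - \pi |w|^2/2}\, \cB f(z+w).
\end{equation}
Feichtinger's algebra $M^1(\R)$ consists of those $f \in L^2(\R)$ for which $|\langle f, \pi(z) h_0\rangle| = |\cB f(z)| e^{-\pi |z|^2/2}$ is integrable over $\CC$. It contains every $h_n$.

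The only frame criterion we use is the following form of the Wexler--Raz relations, see \cite[Thm.~7.3.1]{Gro01} and, for general lattices, \cite[Sec.~2.1]{GroLyu09}.

\begin{proposition}[Wexler--Raz]\label{pro:WR}
    Let $g \in M^1(\R)$, let $\Lambda$ be a lattice, and consider the conditions
    \begin{equation}\label{eq:WR}
        \langle \gamma, g \rangle \neq 0
        \qquad \text{and} \qquad
        \langle \gamma, \pi(w) g \rangle = 0 \quad \text{for all } w \in \Lambda^\circ \setminus \{0\}.
    \end{equation}
    If some $\gamma \in M^1(\R)$ satisfies \eqref{eq:WR}, then $\cG(g,\Lambda)$ is a frame, and a multiple of $\gamma$ is a dual window. Conversely, if $\cG(g,\Lambda)$ is a frame, then its canonical dual window $\gamma \in L^2(\R)$ satisfies \eqref{eq:WR}.
\end{proposition}

\subsection{The Weierstrass sigma function}
The sigma function of a lattice $\Gamma \subset \CC$,
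\[
    \sigma(z) = z \prod_{w \in \Gamma \setminus \{0\}} \Big(1 - \frac{z}{w}\Big) e^{z/w + z^2/(2w^2)},
\]
is entire and has simple zeros at the points of $\Gamma$ and no other zeros. Taking logarithms near the origin, we find
\begin{equation}\label{eq:log}
    \frac{\sigma(z)}{z} = \exp\Big( -\frac{G_4}{4} z^4 - \frac{G_6}{6} z^6 - \cdots \Big),
    \qquad G_k = \sum_{w \in \Gamma \setminus \{0\}} w^{-k}.
\end{equation}
We need two classical facts \cite[Chap.~1 and 18]{Lan87}. First, the discriminant $(60 G_4)^3 - 27 (140 G_6)^2$ is nonzero, so $G_4$ and $G_6$ do not both vanish. Second, there is an additive map $\eta \colon \Gamma \to \CC$ with
\begin{equation}\label{eq:eta}
    \sigma(z+w) = \pm\, e^{\eta(w)(z + w/2)} \sigma(z), \qquad w \in \Gamma,
\end{equation}
where the sign depends only on $w$. It obeys Legendre's relation $\eta(w_1) w_2 - \eta(w_2) w_1 = 2\pi i$ for every basis $w_1, w_2$ of $\Gamma$ with $\operatorname{Im}(w_2/w_1) > 0$. For the square lattice, these facts take the following well-known form.

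\begin{lemma}\label{lem:sigma}
    For $\Gamma = \Gamma_N$ we have
    \begin{align}
        \sigma(z+w)^N & = \pm\, e^{\pi \overline{w} z + \pi |w|^2/2}\, \sigma(z)^N, \qquad w \in \Gamma, \label{eq:quasi} \\
        \big(\sigma(z)/z\big)^N & = 1 - \tfrac{N}{4} G_4\, z^4 + O(z^6), \qquad G_4 \neq 0. \label{eq:Taylor}
    \end{align}
    In particular, the continuous function $|\sigma(z)|^N e^{-\pi |z|^2/2}$ is $\Gamma$-periodic.
\end{lemma}

\begin{proof}
    Since $i\Gamma = \Gamma$, we have $\sigma(iz) = i\sigma(z)$, and so $\eta(iw) = -i\eta(w)$. Legendre's relation for the basis $\sqrt{N}, i\sqrt{N}$ now gives $\eta(\sqrt{N}) = \pi/\sqrt{N}$. Hence $\eta(w) = \pi \overline{w}/N$ on $\Gamma$, and \eqref{eq:quasi} is the $N$-th power of \eqref{eq:eta}. The periodicity follows by taking absolute values. The same symmetry gives $G_6 = -G_6$, so that $G_6=0$ and $G_4 \neq 0$. Thus \eqref{eq:Taylor} follows from \eqref{eq:log}.
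\end{proof}

\subsection{An auxiliary result and proof strategy}
The exponential factors in \eqref{eq:shift} and \eqref{eq:quasi} cancel. This turns the inner products in \eqref{eq:WR} into residues.

\begin{lemma}[Residue formula]\label{lem:residue}
    Let $\gamma \in L^2(\R)$ and put $\Phi = \cB\gamma/\sigma^N$, where $\sigma$ belongs to $\Gamma_N$. For every $w \in \Gamma_N$ there is a constant $\kappa_w \neq 0$ such that
    \begin{equation}\label{eq:residue}
        \langle \gamma, \pi(w) h_n \rangle = \kappa_w \Res_{z=0} \left[ \Big(\frac{\sigma(z)}{z}\Big)^{N} \Phi(z+w) \right].
    \end{equation}
\end{lemma}

\begin{proof}
    By \eqref{eq:shift} and \eqref{eq:quasi}, we have $\cB(\pi(w)^*\gamma)(z) = \pm\, e^{-\pi i x\omega} \sigma(z)^N \Phi(z+w)$. Now apply \eqref{eq:coefficient} to $f = \pi(w)^*\gamma$.
\end{proof}

\textbf{Proof strategy.} We look for $\Phi$ such that the residue in \eqref{eq:residue} is nonzero for $w=0$ and for no other $w$. The poles of $\Phi$ have order at most $N$. If $N \geq 5$, a single pole of order five picks out the $z^4$-term in \eqref{eq:Taylor}. If $N \leq 4$, that term cannot contribute. Then $\Phi$ itself has exactly one nonzero residue, which prevents it from being square-integrable at infinity.

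\section{Results}

\subsection{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.1}}\label{sec:proof}
The theorem is the combination of the next two propositions. In both, $\sigma$ is the sigma function of $\Gamma_N$.

\begin{proposition}\label{pro:frame}
    If $n \geq 4$, then $\cG_n$ is a frame.
\end{proposition}

\begin{proof}
    As $N \geq 5$, the function
    \[
        F(z) = \frac{\sigma(z)^N}{z^5}
    \]
    is entire. The periodicity in Lemma~\ref{lem:sigma} gives $|F(z)| e^{-\pi |z|^2/2} \leq C (1+|z|)^{-5}$, so $F = \cB\gamma$ for some $\gamma \in M^1(\R)$. We apply \eqref{eq:residue} with $\Phi(z) = z^{-5}$. For $w \neq 0$, the function in brackets is holomorphic at the origin and the residue vanishes. For $w = 0$, the residue equals $-N G_4/4 \neq 0$ by \eqref{eq:Taylor}. Thus $\gamma$ satisfies \eqref{eq:WR} with $g=h_n$, and Proposition~\ref{pro:WR} applies.
\end{proof}

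\begin{proposition}\label{pro:no_frame}
    If $n \leq 3$, then $\cG_n$ is not a frame.
\end{proposition}

\begin{proof}
    Otherwise, some $\gamma \in L^2(\R)$ satisfies \eqref{eq:WR} with $g=h_n$. The poles of $\Phi = \cB\gamma/\sigma^N$ lie in $\Gamma_N$ and have order at most $N \leq 4$. Since $(\sigma(z)/z)^N = 1 + O(z^4)$, formula \eqref{eq:residue} reduces to
    \[
        \langle \gamma, \pi(w) h_n \rangle = \kappa_w \Res_{z=w} \Phi(z).
    \]
    So $\Phi$ has a residue $\rho \neq 0$ at the origin, and all its other residues vanish.

    Let $Q_r$ be the boundary of the square $[-r,r]^2$, where $r$ ranges over
    \[
        E = \bigcup_{k \geq 0} \sqrt{N} \left[k + \tfrac14, k + \tfrac34\right].
    \]
    These contours stay at distance at least $\sqrt{N}/4$ from $\Gamma_N$. By periodicity, there is $c>0$ with $|\sigma(z)|^N \geq c\, e^{\pi |z|^2/2}$ on all of them. The residue theorem and the Cauchy--Schwarz inequality give
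    \[
        4\pi^2 |\rho|^2 = \Big| \int_{Q_r} \Phi(z) \, dz \Big|^2
        \leq \frac{8r}{c^2} \int_{Q_r} |\cB\gamma(z)|^2 e^{-\pi |z|^2} \, |dz|, \qquad r \in E.
    \]
    Dividing by $r$ and integrating over $E$, we obtain
    \[
        4\pi^2 |\rho|^2 \int_E \frac{dr}{r}
        \leq \frac{8}{c^2} \int_\CC |\cB\gamma(z)|^2 e^{-\pi |z|^2} \, dA
        = \frac{8}{c^2}\, \|\gamma\|_{L^2(\R)}^2.
    \]
    The left-hand side is infinite, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The boundary of the safety region}\label{sec:boundary}
The argument extends to an arbitrary lattice $\Lambda$ of density $N$. Let $\sigma$, $\eta$, and $G_k$ belong to $\Gamma = \Lambda^\circ$, which has co-volume $N$. Being additive, $\eta$ is a linear combination of $w$ and $\overline{w}$, and Legendre's relation determines the second coefficient:
\begin{equation}\label{eq:G2}
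    \eta(w) = G_2\, w + \pi \overline{w}/N, \qquad w \in \Gamma.
\end{equation}
This defines the constant $G_2$. Let $m(\Lambda)$ be the least $k \in \{2,4,6\}$ with $G_k \neq 0$.

\begin{proposition}\label{pro:general}
    Let $\Lambda$ have density $n+1$. Then $\cG(h_n,\Lambda)$ is a frame if and only if $n \geq m(\Lambda)$.
\end{proposition}

\begin{proof}
    Write $m = m(\Lambda)$. We use the modified sigma function $\widetilde{\sigma}(z) = e^{-G_2 z^2/2} \sigma(z)$, as in \cite[Sec.~3.2]{GroLyu09}, where it is credited to Hayman. By \eqref{eq:eta} and \eqref{eq:G2}, it satisfies \eqref{eq:quasi}. Therefore $|\widetilde{\sigma}(z)|^N e^{-\pi|z|^2/2}$ is periodic, and Lemma~\ref{lem:residue} holds with $\widetilde{\sigma}$ and $\Gamma$ in place of $\sigma$ and $\Gamma_N$. By \eqref{eq:log},
    \[
        \big(\widetilde{\sigma}(z)/z\big)^N = 1 - \tfrac{N}{m} G_m\, z^m + O(z^{m+2}).
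    \]
    If $n \geq m$, the proof of Proposition~\ref{pro:frame} applies to $F(z) = \widetilde{\sigma}(z)^N/z^{m+1}$, because $(1+|z|)^{-m-1}$ is integrable over $\CC$. If $n < m$, the poles of $\cB\gamma/\widetilde{\sigma}^N$ have order at most $m$, and the proof of Proposition~\ref{pro:no_frame} applies. For the contours we fix a basis $w_1,w_2$ of $\Gamma$ and take the boundaries of $\{s w_1 + t w_2 \mid s,t \in [-r,r]\}$ with $\operatorname{dist}(r,\Z) \geq 1/4$. This changes only the constants.
\end{proof}

We call a lattice hexagonal if it is a nonzero complex multiple of $\Z + e^{\pi i/3}\Z$.

\begin{corollary}
    Let $\Lambda$ have density $n+1$.
    \begin{enumerate}
        \item[(i)] If $\Lambda$ is hexagonal, then $\cG(h_n,\Lambda)$ is a frame if and only if $n \geq 6$.
        \item[(ii)] If $\Lambda$ is not hexagonal and $n \geq 4$, then $\cG(h_n,\Lambda)$ is a frame.
        \item[(iii)] If $\Lambda = a\Z \times b\Z$ with $a,b>0$ and $a \neq b$, then $\cG(h_n,\Lambda)$ is a frame if and only if $n \geq 2$.
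    \end{enumerate}
\end{corollary}

\begin{proof}
    The sum $G_4$ vanishes exactly for hexagonal lattices \cite[Chap.~3]{Lan87}, which gives (ii). A hexagonal lattice is invariant under multiplication by $u = e^{\pi i/3}$. Hence $u\,\eta(uw) = \eta(w)$, and so $u^2 G_2 = G_2$. Thus $G_2=0$ and $m(\Lambda) = 6$, which is (i).

    In case (iii), we have $\Gamma = b^{-1}(\Z + iy\Z)$ with $y = b/a$. The trigonometric series for $\eta(1/b)$, see \cite[\S 23.8]{DLMF}, together with \eqref{eq:G2} yields
    \[
        \frac{G_2}{b^2} = \frac{\pi^2}{3} - \sum_{k \geq 1} \frac{2\pi^2}{\sinh^2(\pi k y)} - \frac{\pi}{y}.
    \]
    The right-hand side is strictly increasing in $y$, and it vanishes at $y=1$ by the proof of Lemma~\ref{lem:sigma}. Therefore $m(\Lambda) = 2$ whenever $a \neq b$.
\end{proof}

\end{document}
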